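# Pointwise proofs of Zong's covering bounds for cones and $\ell_p$ balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zong proved that every three-dimensional convex cone is covered by eight homothets of ratio $2/3$, and every three-dimensional $\ell_p$ ball by eight homothets of ratio $\sqrt{2/3}$. We prove both theorems by assigning each point directly to a homothet that contains it. This removes the lemmas on boundary arcs and boundary regions on which the original proofs rest. We also give a one-paragraph proof of Zong's lemma on Banach–Mazur nets, with a smaller net. The paper is self-contained.

## 1. Results and earlier work

A convex body is a compact convex set with nonempty interior. For a convex body $K$, let $\gamma_m(K)$ be the least $\lambda>0$ such that $m$ translates of $\lambda K$ cover $K$. This number is affinely invariant. Let $B_p^n$ be the unit ball of $\ell_p^n$, let $e_1,\dots,e_n$ be the standard basis, and put $\mathbf 1=(1,\dots,1)$.

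The main theorems of Zong's paper [Z] are Theorem 1 and the case $n=3$ of Theorem 2.

**Theorem 1.** *If $K\subset\mathbb R^3$ is the convex hull of a planar convex body $D$ and a point outside its plane, then $\gamma_8(K)\le 2/3$.*

**Theorem 2.** *For $n\ge2$ and $1\le p\le\infty$, we have $\gamma_{2^n}(B_p^n)\le\sqrt{1-1/n}$.*

### Known proofs

Both of Zong's proofs use a principle for deciding that a homothet contains a whole boundary arc [Z, Lemma 2]. He obtains it by smooth approximation, comparison of derivatives and integration. For cones, he applies it in two cross-sections, together with Besicovitch's inscribed hexagon [B]. For $\ell_p$ balls, he also uses its extension to boundary regions [Z, Corollary 1], and two inequalities in $p$ whose verification is left to the reader.

The shortest route to Theorem 1 that I know in the literature combines two results:

- Levi's theorem that $\gamma_7(D)\le1/2$ for planar convex bodies [L];
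- the inequality $\gamma_{m+1}(K)\le 1/(2-\gamma_m(D))$ for a cone $K$ over $D$, found in Wu and Xu [WX].

On that route, the geometric work is inside Levi's theorem.

For $\ell_p$ balls, two easy bounds are known:

- $\gamma_{2n+1}(B_p^n)\le (n/(n+1))^{1/p}$, by Xue, Lian and Zhang [XLZ];
- $\gamma_{2^n}(B_p^n)\le n^{1/p}/2$, recorded by Chen, He and Wu [CHW].

For $n=3$, the method of the first bound gives Zong's constant when $p\le2$. The second gives it only when $p\ge\log 9/\log(8/3)=2.24\ldots$, so the two leave a gap.

The paper [CHW] also proves a bound $\kappa_*<1$ uniform in $n$ and $p$, which is better than Theorem 2 for large $n$. A recent preprint of Aiger, Har-Peled and Žužić [AHZ] proves $\gamma_8(K)<1$ for every three-dimensional convex body. Neither statement gives Zong's constants.

### What is new

The coverings are Zong's. The contribution is a simpler proof that they cover.

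1. **Cones.** In the basis given by two adjacent vertices of the hexagon, the planar covering becomes the map $(a,b)\mapsto(2a-1,2b-1)$. It is checked by linear inequalities (Lemma 3). This proves Levi's theorem rather than quoting it, and one identity then gives Theorem 1.
2. **Balls.** One scalar inequality shows that, for $0\le c\le\frac12$, the point $e_1$ is farthest from $c\mathbf 1$ in the positive part of $B_p^n$ (Lemma 4). This settles all $p\ge2$ at once, in every dimension.

Neither proof uses an arc lemma, a region lemma, differentiation or numerical verification. I have not seen Levi's original argument, so I make no priority claim for Lemma 3 relative to it.

The only ingredient beyond elementary convexity is the classical hexagon theorem, which Zong quotes. It is proved in Section 4. Section 5 proves the two supporting results of Zong's program, continuity of $\gamma_m$ and existence of finite nets. They are not needed for Theorems 1 and 2.

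## 2. Cones

An *affine regular hexagon* is a nonsingular affine image of a regular hexagon. Take its centre as origin and any two adjacent vertices as a basis. It then becomes
$$H=\{(s,t):\ |s|\le1,\ |t|\le1,\ |s+t|\le1\},$$
with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. Every planar convex body has such a hexagon *inscribed* in it, meaning that all six vertices lie on its boundary (Section 4).

**Lemma 3.** *Let $H$ be an affine regular hexagon inscribed in a planar convex body $D$, with centre $0$ and consecutive vertices $v_1,\dots,v_6$, where $v_7=v_1$. Then $D$ is covered by $\frac12D$ and the six sets $\frac12D+\frac12(v_i+v_{i+1})$.*

*Proof.* Let $x\in D$. Choose $i$ such that $x=av_i+bv_{i+1}$ with $a,b\ge0$, and use $v_i,v_{i+1}$ as a basis. We first show that
$$a\le1,\qquad b\le1. \tag{1}$$
A supporting line at $(1,0)$ gives a linear function $\varphi$ with $\varphi\le1$ on $D$ and $\varphi(1,0)=1$. Since $\varphi(1,-1)\le1$, we have $\varphi(0,1)\ge0$. Hence $a\le\varphi(x)\le1$. The proof for $b$ is symmetric.

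Put $y=2x-v_i-v_{i+1}=(2a-1,2b-1)$. We must show that $2x$ or $y$ lies in $D$.

- If $a+b\le\frac12$, then $2x\in H\subseteq D$.
- If $\frac12\le a+b\le\frac32$, then $y\in H\subseteq D$, by (1).
- If $a+b\ge\frac32$, then (1) gives $a,b\in[\frac12,1]$, so $y\in[0,a]\times[0,b]$. This rectangle lies in $D$, because its corners $0$, $(a,0)$, $(0,b)$ and $x$ do. ∎

**Proof of Theorem 1.** Now put the origin at the apex, so that $K=\bigcup_{0\le t\le1}tD$. By Lemma 3, there are $c_1,\dots,c_7\in\mathbb R^3$ with $D\subseteq\bigcup_j(\frac12D+c_j)$.

Consider $tx$, where $x\in D$ and $0\le t\le1$. If $t\le\frac23$, then $tx\in\frac23K$. Otherwise write $x=\frac12y+c_j$ with $y\in D$. By convexity of $D$,
$$tx-\tfrac23c_j=\left(t-\tfrac23\right)x+\tfrac13y\ \in\ \left(t-\tfrac13\right)D\ \subseteq\ \tfrac23K .$$
Thus $\frac23K$ and the seven sets $\frac23K+\frac23c_j$ cover $K$. ∎

This last step is a special case of the cone inequality in [WX].

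## 3. The $\ell_p$ balls

**Lemma 4.** *Let $1\le p\le\infty$ and $0\le c\le\frac12$. If $x\in B_p^n$ has nonnegative coordinates, then*
$$\|x-c\mathbf 1\|_p\le\|e_1-c\mathbf 1\|_p .$$

*Proof.* For $0\le t\le1$ we have $-c\le t-c\le(1-c)t$. Since $c\le1-c$, this proves the case $p=\infty$. For finite $p$ it gives
$$|t-c|^p\le\max\{c^p,(1-c)^pt^p\}\le c^p(1-t^p)+(1-c)^pt^p .$$
Summing over the coordinates of $x$, we get
$$\|x-c\mathbf 1\|_p^p\le nc^p+\big((1-c)^p-c^p\big)\|x\|_p^p\le(n-1)c^p+(1-c)^p .$$
The right side is $\|e_1-c\mathbf 1\|_p^p$. ∎

**Proof of Theorem 2.** *Suppose $p\ge2$.* Use the $2^n$ centres $\frac1n(\pm1,\dots,\pm1)$. By symmetry, it suffices to consider $x\in B_p^n$ with nonnegative coordinates. Lemma 4 gives
$$\left\|x-\tfrac1n\mathbf 1\right\|_p\le\left\|e_1-\tfrac1n\mathbf 1\right\|_p\le\left\|e_1-\tfrac1n\mathbf 1\right\|_2=\sqrt{1-1/n}.$$

*Suppose $p\le2$.* Here we use the known device of shortening a largest coordinate, as in [XLZ]. Put $a=n^{-1/p}$ and use the $2n\le2^n$ centres $\pm ae_i$. If $\|x\|_p=1$, we may assume by symmetry that $x_1\ge a$. Since $(x_1-a)^p\le x_1^p-a^p$, we have
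$$\|x-ae_1\|_p^p\le1-1/n .$$
Also $\|0-ae_1\|_p^p=1/n\le1-1/n$. So the whole segment $[0,x]$ lies in the $\ell_p$ ball with centre $ae_1$ and radius $(1-1/n)^{1/p}\le\sqrt{1-1/n}$. These segments fill $B_p^n$. ∎

## 4. The inscribed hexagon

We include a proof so that Theorem 1 rests on no quoted result. It follows the classical idea of rotating three parallel chords.

**Proposition 5** (Besicovitch [B]). *Every planar convex body $D$ has an inscribed affine regular hexagon.*

*Proof.* Suppose first that $D$ is strictly convex. Fix a unit vector $u$, and let $u'$ be its rotation through $90^\circ$. Let $w(t)$ be the length of the chord $D\cap\{x:\langle x,u'\rangle=t\}$. On the interval $[t_0,t_1]$ where the chord is nonempty, $w$ is continuous and strictly concave, and it vanishes at both ends. So for $t_0<t<t_1$ there are unique $h_+(t),h_-(t)>0$ with
$$w(t+h_+(t))=w(t-h_-(t))=\tfrac12w(t).$$

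Since $\log w$ is strictly concave, $w(t+h)/w(t)$ is strictly decreasing in $t$ for fixed $h>0$. Hence $h_+$ is strictly decreasing. Symmetrically, $h_-$ is strictly increasing. Both are continuous, and $h_-(t)<t-t_0$ and $h_+(t)<t_1-t$. Therefore $h_+(t)=h_-(t)$ for exactly one $t$. In other words, there is exactly one triple of equally spaced chords parallel to $u$ whose lengths are in the ratio $1:2:1$.

This triple depends continuously on $u$. Indeed, a chord through the interior of $D$ varies continuously with its line. Moreover, a unique zero at which a jointly continuous function changes sign varies continuously with the parameters. Apply this first to $h\mapsto w(t\pm h)-\frac12w(t)$, and then to $t\mapsto h_+(t)-h_-(t)$.

Let $m_-,m_0,m_+$ be the midpoints of the three chords, in order. Equal spacing gives
$$m_-+m_+-2m_0=f(u)\,u$$
for a continuous real function $f$. The directions $u$ and $-u$ give the same chords, so $f(-u)=-f(u)$. Hence $f(u)=0$ for some $u$. With $m_0$ as origin, the three chords are then $[-v,v]$, $[z-v,z]$ and $[-z,v-z]$, for linearly independent vectors $v,z$. Their endpoints form the required hexagon.

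For general $D$, put the origin in its interior and let $g$ be its gauge, so that $D=\{g\le1\}$. For $\varepsilon>0$, the body
$$D_\varepsilon=\{x:\ g(x)+\varepsilon\|x\|_2\le1\}$$
is strictly convex, so it has an inscribed affine regular hexagon $H_\varepsilon$. By (1), doubling $H_\varepsilon$ about its centre gives a set containing $D_\varepsilon$. Thus $\operatorname{area}H_\varepsilon\ge\frac14\operatorname{area}D_\varepsilon$.

Along some sequence $\varepsilon\to0$, the six vertices converge to points of $\partial D$. The limit is an affine image of a regular hexagon, and the area bound shows that it is nondegenerate. ∎

## 5. Continuity and finite nets

The Banach–Mazur distance $d(K,L)$ is the least $\log r$ such that $K\subseteq T(L)\subseteq rK+x$ for some invertible affine map $T$ and some vector $x$.

Continuity of $\gamma_m$ [Z, Theorem A] is already easy, and we repeat Zong's argument. Suppose $K\subseteq L\subseteq rK+x$. A covering of $L$ by translates of $\lambda L$ also covers $K$, and each of its members lies in a translate of $\lambda rK$. Conversely, a covering of $K$ by translates of $\lambda K$ dilates to a covering of $rK+x\supseteq L$ by translates of $\lambda rK\subseteq\lambda rL$. Therefore
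$$|\log\gamma_m(K)-\log\gamma_m(L)|\le d(K,L).$$

Zong's "Fundamental Lemma" states that for each $\beta>0$ the $n$-dimensional convex bodies have a finite $\beta$-net. His proof uses John's theorem, coverings by spherical caps and a trigonometric estimate. For small $\beta$ it gives a net of size at most
$$\lfloor 7n/\beta\rfloor^{\,c\,14^n n^{2n+3}\beta^{-n}},$$
where $c$ is a constant. Two standard devices, a largest simplex and a cubic grid, give a shorter proof and a smaller bound. It is enough to treat $\beta\le1$.

**Proposition 6.** *For $0<\beta\le1$ there is a family of at most $2^{(9n/\beta)^n}$ polytopes such that every convex body $K\subset\mathbb R^n$ is within distance $\beta$ of one of them.*

*Proof.* Put $N=4n/\beta$ and $\varepsilon=\beta/2$. After an affine map, $\operatorname{conv}\{0,Ne_1,\dots,Ne_n\}$ is a simplex of largest volume in $K$. Replacing its vertex $Ne_i$ by $x\in K$ multiplies its volume by $|x_i|/N$, so $K\subseteq[-N,N]^n$. Hence there are at most $2^{(2N+1)^n}\le2^{(9n/\beta)^n}$ possibilities for
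$$P=\operatorname{conv}(K\cap\mathbb Z^n).$$
The simplex contains $[0,N/n]^n$, so $[0,2]^n\subseteq\varepsilon K$. For $x\in(1-\varepsilon)K$, convexity gives $x+[0,2]^n\subseteq K$. A unit lattice cube containing $x+\mathbf 1$ lies in $x+[0,2]^n$, so all its vertices belong to $K$. Thus
$$(1-\varepsilon)K+\mathbf 1\subseteq P\subseteq K,$$
and $d(K,P)\le-\log(1-\beta/2)\le\beta$. ∎

This bound is not optimal in $\beta$. For fixed $n\ge2$, Bronshtein's entropy theorem [Br] gives nets of size $\exp O_n(\beta^{-(n-1)/2})$, by a harder argument.
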